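# K3 Extensions of Curves of Given Gonality

Claude

*Autonomous unpublished manuscript*

Curves of genus $g$ on $K3$ surfaces with an elliptic pencil of degree $k$ depend on at most $g+18$ parameters, while $k$-gonal curves have $2g+2k-5$ moduli. So one expects the $K3$ sections to have codimension
$$c=g+2k-23$$
in the $k$-gonal locus. For tetragonal curves $c$ vanishes in genus 15, where [Stevens 2001] finds 256 $K3$ surfaces through the general curve. In higher genus Stevens expects the extension of a tetragonal $K3$ section to be unique in general. We prove this, and settle existence and uniqueness for every gonality and genus.

We work over $\mathbb C$. A *$K3$ extension* of a smooth curve $C$ is an embedding of $C$ in a smooth $K3$ surface, up to isomorphisms which are the identity on $C$. We assume throughout that $k\ge3$ and $g\ge 2k-1$, so that the $k$-gonal locus $\mathcal M^1_{g,k}$ is a proper subvariety of $\mathcal M_g$. Let $\mathcal P_{g,k}$ be the space of triples $(S,R,C)$, where $S$ is a $K3$ surface, $|R|$ an elliptic pencil and $C$ a smooth curve of genus $g$ with $C\cdot R=k$, such that $C$ and $R$ span a primitive sublattice of $\operatorname{Pic}S$. It is irreducible of dimension $g+18$. Forgetting the surface gives a map $\varphi\colon\mathcal P_{g,k}\to\mathcal M^1_{g,k}$.

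**Theorem A.**

1) *The general $k$-gonal curve of genus $g$ lies on a $K3$ surface if and only if $g+2k\le23$. In that case $\varphi$ is dominant.*

2) *If $g+2k\ge23$, the general curve in the image of $\varphi$ has exactly one $K3$ extension, so $\varphi$ is birational onto its image, with precisely three exceptions. For $(g,k)=(15,4)$ there are $256$ extensions, for $(17,3)$ a finite number greater than one, and for $(12,6)$ a one-dimensional family.*

In particular, the general pentagonal curve of genus 13 lies on a unique $K3$ surface. The number 256 is that of Stevens. We obtain it without machine computation, and determine how the solutions are permuted.

**Theorem B.** *The monodromy group of the $256$ $K3$ extensions of the general tetragonal curve of genus $15$ is the symmetric group $S_{256}$. For a very general curve no two of the surfaces are isomorphic.*

The base equations of the generic curve therefore cannot be solved by radicals. We have not been able to determine the exact number of extensions for trigonal curves of genus 17.

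Without a condition on the gonality the answers are known. The general curve lies on a $K3$ surface exactly for $g\le9$ and $g=11$ [Mori–Mukai 1983, Mukai 1988]. The general section of a primitively polarised $K3$ surface has a unique extension for $g=11$ and $g\ge13$ [Ciliberto–Lopez–Miranda 1993, Mukai 1996]. The case $(11,6)$ of Theorem A goes back to the last paper.

For $g\ge11$ and Clifford index at least three, extensions are governed by the Wahl map [Wahl 1997, Arbarello–Bruno–Sernesi 2017, Ciliberto–Dedieu–Sernesi 2020]. The last paper proves uniqueness for such curves if $g>37$. For tetragonal curves this approach stops at genus 7 [Arbarello–Bruno–Lelli-Chiesa 2026]. The ramification of the forgetful map for $k\le4$ is described in high degree in [Totaro 2020]; for $k=4$ he shows that there is none if $g\ge98$. Finally, [Ciliberto–Lopez 2002] prove that the Wahl map of the general pentagonal curve is surjective for $g\ge15$. We find its corank for all $g\ge11$.

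The first section collects facts on elliptic $K3$ surfaces. The second treats $k\ge5$, using surfaces with a symplectic automorphism for $k=5,6$ and pencils of Del Pezzo surfaces for $k\ge7$. In the third we write the rolling factors obstructions as a connecting homomorphism, in a form which also covers the cubic equations of trigonal curves. Uniqueness for $k=3,4$ is proved in the fourth section. The last one deals with genus 15 and 17.

## 1. Elliptic K3 surfaces.

We write $H$ for the class of $C$ and $\pi\colon S\to\mathbb P^1$ for the elliptic fibration. The lattice with $H^2=2g-2$, $H\cdot R=k$, $R^2=0$ has a unique primitive embedding in the $K3$ lattice, and the corresponding moduli space is irreducible of dimension 18 [Dolgachev 1996]. Together with part 1) of the next lemma this shows that $\mathcal P_{g,k}$ is nonempty and irreducible. Its very general member has $\operatorname{Pic}S=\mathbb ZH\oplus\mathbb ZR$.

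A bundle on $\mathbb P^1$ is *balanced* if the degrees of its summands differ by at most one. We use the following result repeatedly.

**Theorem 1.1** ([Reid 1976]). *A complete base point free $g^1_r$ on a smooth curve of genus $g>\frac14r^2+r+2$ on a $K3$ surface is cut out by an elliptic pencil.*

**Lemma 1.2.** *Suppose that $\operatorname{Pic}S=\mathbb ZH\oplus\mathbb ZR$, with $|R|$ an elliptic pencil.*

1) *Every divisor on the generic fibre of $\pi$ has degree divisible by $k$. Every other elliptic pencil has degree at least $g-1$, and $H$ is very ample.*

2) *The bundle $F=\pi_*\mathcal O(H)$, of rank $k$ and degree $g-k+1$, is balanced, and $H^1(H-R)=H^1(H-2R)=0$.*

3) *If $k\ge5$ and $g\ge11$, the smooth curves in $|H|$ have Clifford index at least $3$.*

*Proof.* The first claim is clear. An elliptic curve of class $aH+bR$ with $a\ge1$ has degree $a(g-1)$. A $(-2)$-curve has $a=1$ and degree $g-2$. So $H$ is very ample by [Saint-Donat 1974].

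Let $m$ be the largest degree of a summand of $F$. A member of $|H-mR|$ contains no fibre, so it is integral. Hence $H^1(H-mR)=0$, and all summands have degree at least $m-1$. As $\deg F\ge k$, they are all positive. This gives 2).

A curve of genus at least 11 and Clifford index at most 2 has gonality at most 4. This is excluded by 1) and Theorem 1.1. $\square$

**Lemma 1.3.** *Let $S$ be as in Lemma 1.2, and let $S_z$ be a deformation of $S$ over a disc, all of whose members contain the same curve $C\in|H|$. Then $\operatorname{Pic}S_z=\mathbb ZH\oplus\mathbb ZR$ for very general $z$.*

*Proof.* This group is a primitive sublattice of $\operatorname{Pic}S$ containing $H$. If it were $\mathbb ZH$, then $C$ would have no linear series with negative Brill–Noether number [Lazarsfeld 1986]. But $C$ has a $g^1_k$ and $2k-g-2<0$. $\square$

**Proposition 1.4.** *If $g+2k\ge24$, the general $k$-gonal curve lies on no $K3$ surface.*

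*Proof.* The pairs $(S,C)$ have $g+19$ moduli, and those of Picard number at least two have at most $g+18$. This leaves only the case $g+2k=24$, with $S$ of Picard number one. Then $g-1\in\{11,13,15,17\}$ is squarefree, so $C$ generates $\operatorname{Pic}S$. This again contradicts [Lazarsfeld 1986]. $\square$

## 2. Gonality at least five.

Put $h=h^1(S,\Omega_S(H))$. This is the dimension of the kernel of the differential of the map $(S,C)\mapsto C$ [Beauville 2004, 5.2]. Let $\Phi_C$ be the Wahl map.

**Theorem 2.1** ([Ciliberto–Dedieu–Sernesi 2020, (2.2), (2.8), §3]). *Let $C\subset\mathbb P^{g-1}$ be a canonical curve with $g\ge11$ and Clifford index at least $3$, and let $r=\operatorname{Cork}\Phi_C-1\geq0$. Consider the surfaces in $\mathbb P^g$, other than cones, with hyperplane section $C$, up to projectivities fixing $C$. They correspond bijectively to the sections of one variety of dimension $r+2$ in $\mathbb P^{g+r}$ by the $\mathbb P^g$'s containing $C$. Moreover $H^0(N_C(-2))=0$. If $C$ is a hyperplane section of a smooth $K3$ surface, then $r=h$.*

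**Proposition 2.2.** *For $k\ge5$ and general $(S,R,C)\in\mathcal P_{g,k}$ one has $h=13-g$ if $k=5$ and $g\le13$, $h=1$ if $(g,k)=(12,6)$, and $h=0$ in all other cases.*

This implies Theorem A for $k\ge5$. Indeed, the image of $\varphi$ has dimension at least $g+18-h$, which gives dominance for $c\le0$. The statements for $c\ge0$ follow from Lemma 1.2 and Theorem 2.1.

The inequality $h\ge13-g$ for $k=5$ is a dimension count, and $h\ge1$ holds for all polarised $K3$ surfaces of genus 12 [Totaro 2020, Thm. 3.2]. We prove the upper bounds in (2.3) and (2.4).

**(2.3)** *The cases $k=5$ and $k=6$.* Suppose that the critical scheme $Z$ of $\pi$ consists of 24 reduced points. As in [Totaro 2020] we use the sequence
$$0\to\mathcal O(H-2R)\to\Omega_S(H)\to\mathcal I_Z(L)\to0,\qquad L=H+2R .$$
By Lemma 1.2 the very general surface has $h\le h^1(\mathcal I_Z(L))$. By semicontinuity it suffices to bound $h^1(\mathcal I_Z(L))$ on one elliptic $K3$ surface with reduced $Z$, on which $L$ and $R$ span a primitive sublattice with the given intersection numbers. Note that $\chi(\mathcal I_Z(L))=c$.

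Let $J$ be the pull-back, by a general double cover of $\mathbb P^1$, of the rational elliptic modular surface with a section of order $k$ [Beauville 1982]. It is a $K3$ surface with singular fibres $4I_5+4I_1$, respectively $2(I_6+I_3+I_2+I_1)$. Translation by the section generates a symplectic action of $\Gamma=\mathbb Z/k$, which is free outside $Z$.

The nodes of an $I_d$ fibre form one orbit. The stabiliser $\Gamma_p$ of such a node $p$ has order $m=k/d$, and acts on the tangent space by faithful characters $\rho_p^{\pm1}$. We identify the characters of $\Gamma$ with $\mathbb Z/k$. For $k=5$ the holomorphic Lefschetz formula for $\mathcal O_J$ shows that two fixed points have tangent characters $\pm1$ and two have $\pm2$.

Let $L$ be an equivariant topological line bundle on $J$ with $L\cdot R=k$. We make it holomorphic by a Tate–Shafarevich twist. Cut the base along a circle $|\tau|=1$ avoiding the singular fibres. Reglue by the time one flow of the vertical vector field which corresponds to $w\,d\tau/2\pi i\tau$ under the symplectic form $\omega$. This commutes with $\Gamma$ and changes the period to $\omega\pm wR$. For a suitable $w\in\mathbb C$ the class of $L$ has type $(1,1)$, and $L$ becomes a holomorphic equivariant bundle. It has degree $k/d$ on each component of an $I_d$ fibre. Taking $d=k$ shows that $L$ and $R$ span a primitive sublattice.

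These degrees are positive, so $R^1\pi_*\mathcal I_Z(L)=0$. The bundle $\pi_*\mathcal I_Z(L)$ splits into line bundles $K_j$, one for each character $j$. Hence
$$h^1(\mathcal I_Z(L))=\sum_j\max(0,-\chi(K_j)).$$
Let $\Gamma_p$ act on $L_p$ by $\rho_p^{a_p}$, and write $j|_{\Gamma_p}=\rho_p^{i_p(j)}$. We apply the holomorphic Lefschetz formula, with the identity
$$\sum_{\gamma^m=1,\ \gamma\ne1}\frac{\gamma^i}{|1-\gamma|^2}=\frac{m^2-1}{12}-\frac{i(m-i)}2\qquad(0\le i<m).$$
After subtracting the contribution of $L|_Z$ we get
$$\chi(K_j)=\text{const}+\sum_{p\in Z/\Gamma}P_{m}\bigl(i_p(j)-a_p\bigr).\tag{1}$$
Here $m=|\Gamma_p|$, and $P_m$ is the function on $\mathbb Z/m$ with $P_m(0)=-1$ and $P_m(i)=-i(m-i)/2m$ for $0<i<m$. The constant does not depend on $j$.

*A collection $(a_p)$ comes from some $L$ if and only if the sum in (1) is independent of $j$ modulo $\mathbb Z$.* The condition is clearly necessary. For the converse, remove small balls around $Z$ and let $Y$ be the quotient of the remainder by $\Gamma$. The exact sequence
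$$H^2(Y)\to H^2(\partial Y)\to H^3(Y,\partial Y)\cong H_1(Y)=\Gamma$$
shows that the collections coming from equivariant line bundles form a subgroup of index at most $k$. The degree on $R$ is always a multiple of $k$. It can be made equal to $k$ without changing the $a_p$, by twisting with a multiple of the sum of the torsion sections.

On the other hand $P_m(i-a)-P_m(i)\equiv-ai/m+\text{const}$ modulo $\mathbb Z$, and the zero collection occurs. So the necessary condition says that the character $j\mapsto\sum a_pi_p(j)/|\Gamma_p|$ is trivial. As $\Gamma$ has a fixed point, this defines a subgroup of index exactly $k$. The two subgroups therefore coincide.

For $k=5$ the functions $5+5P_5$ of $j$, for the two kinds of fixed point, are
$$\alpha=(0,3,2,2,3),\qquad\alpha'=(0,2,3,3,2).$$
For $k=6$ the functions $12+12P_m$ with $m=6,3,2$ are
$$\beta=(0,7,4,3,4,7),\quad\beta'=(0,8,8,0,8,8),\quad\beta''=(0,9,0,9,0,9).$$
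Each occurs for two orbits. A subscript denotes a cyclic shift to the right. The following sums are constant modulo 5, respectively 12. After twisting $L$ by a multiple of $R$ they give the values in the last column.

| $k$ | $g$ | sum | $(\chi(K_j))$ |
|---|---|---|---|
| 5 | 13 | $\alpha_2+\alpha_3+\alpha'_1+\alpha'_4$ | $(0,0,0,0,0)$ |
| 5 | 14 | $\alpha_1+\alpha_4+\alpha'_2+\alpha'_3$ | $(1,0,0,0,0)$ |
| 5 | 15 | $2\alpha_0+\alpha'_2+\alpha'_3$ | $(0,1,0,0,1)$ |
| 5 | 16 | $\alpha_1+\alpha_4+\alpha'_1+\alpha'_4$ | $(1,0,1,1,0)$ |
| 5 | 17 | $2\alpha_0+\alpha'_1+\alpha'_4$ | $(0,1,1,1,1)$ |
| 6 | 11 | $\beta_0+\beta_3+\beta'_1+\beta'_2+\beta''_0+\beta''_1$ | $(0,0,0,0,0,0)$ |
| 6 | 13 | $\beta_0+\beta_1+\beta'_0+\beta'_1+\beta''_0+\beta''_1$ | $(0,0,1,0,0,1)$ |
| 6 | 14 | $2\beta_0+\beta'_1+\beta'_2+2\beta''_1$ | $(1,0,1,0,1,0)$ |
| 6 | 15 | $\beta_0+\beta_1+2\beta'_2+\beta''_0+\beta''_1$ | $(1,1,0,1,1,0)$ |
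| 6 | 16 | $\beta_0+\beta_2+\beta'_0+\beta'_2+2\beta''_1$ | $(1,1,1,0,2,0)$ |
| 6 | 18 | $\beta_0+\beta_2+2\beta'_1+2\beta''_1$ | $(2,0,2,1,1,1)$ |

Replacing $L$ by $L\pm R$ changes $g$ by $\pm k$ and every $\chi(K_j)$ by $\pm1$. This gives the required bound for every $g$. $\square$

**(2.4)** *The case $k\ge7$.* Let $\operatorname{Pic}S=\mathbb ZH\oplus\mathbb ZR$ and suppose $h>0$. As $g\ge13$, Theorem 2.1 gives a threefold $T\subset\mathbb P^{g+1}$, not a cone, with hyperplane section $S$. It has finitely many singular points. Let $S_z$, $z\in\mathbb P^1$, be its hyperplane sections through $C$, with $S_0=S$.

By Lemmas 1.3 and 1.2 the very general $S_z$ has a unique elliptic pencil $|R_z|$ of degree $k$. So $z\mapsto R_z|_C$ is a rational map from $\mathbb P^1$ to $\operatorname{Pic}^kC$. It is constant, with value $A=R|_C$, and $h^0(A)=2$.

For general $D\in|A|$ let $Y_D$ be the surface swept out by the members of the pencils $|R_z|$ which cut out $D$. Neither these curves nor their limits contain $C$, because $k<2g-2$. Hence $Y_D$ meets $C$ in a finite set. It follows that its section by the hyperplane of $S$ is, as a cycle, the fibre of $\pi$ through $D$. This is an elliptic normal curve of degree $k$.

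So $Y_D$ has degree $k$, and it is neither a surface of minimal degree nor a projection of one. By Del Pezzo's classification [Nagata 1960] it is a cone over an elliptic normal curve, or an anticanonically embedded Del Pezzo surface with at most rational double points. The vertex of a cone has embedding dimension $k>3$, so it is singular on $T$ and independent of $D$. Then $T$ would be a cone. Therefore $Y_D$ is a Del Pezzo surface and $k\le9$.

Now let $D$ be the generic point of $|A|$. The minimal resolution of $Y_D$ has a Galois invariant divisor class whose degree is not divisible by $k$:

- on $\mathbb P^2$ take $-K/3$;
- on $\mathbb F_0$ or $\mathbb F_2$ take $-K/2$;
- on $\mathbb F_1$, and in degree 7, take the sum of the one, two or three $(-1)$-curves.

By Tsen's theorem this class contains a divisor defined over the function field of $|A|$. Its restriction to the generic fibre of $\pi$ contradicts Lemma 1.2. $\square$

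**Corollary 2.5.** *The Wahl map of the general pentagonal curve of genus $g\ge11$ has corank $\max(0,14-g)$.*

*Proof.* For $g\le13$ use the dominance of $\varphi$ and Theorem 2.1. Let $g\ge14$ and suppose that the general corank is positive. Deform a general curve $C_0\subset S$ in the image of $\varphi$ to general pentagonal curves $C_z$. The corank is then 1 for all small $z$.

Choose quadrics $q$ generating the ideal of $C_z$ and generators $r$ of their syzygies, which are linear, all holomorphic in $z$. An extension has equations $q+uq'+u^2q''$, with $rq'+r'q=0$ and $rq''=-r'q'$. The solutions $(q',r')$ of the first equation form the space $H^0(N_{C_z}(-1))$, of constant dimension $g+1$. So the solution belonging to $S$ extends holomorphically in $z$.

The second equation is solvable, since every such first order extension comes from a surface (Theorem 2.1). Its solution is unique because $H^0(N_{C_z}(-2))=0$. Hence $q''$ is holomorphic too, and $C_z$ lies on a small deformation of $S$. This contradicts Proposition 1.4. $\square$

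## 3. Base equations.

From now on $k=3$ or $4$, and we put $a=3$, respectively $a=2$. Let $\pi\colon C\to\mathbb P^1$ have degree $k$, and let $E$ be the kernel of the trace $\pi_*\omega_C\to\omega_{\mathbb P^1}$. It has rank $k-1$ and degree $g-k+1$. There is a bundle $N$ of rank $k-2$ and degree $g-k-1$ such that $C\subset\mathbb P(E)$ is the zero scheme of a section $f$ of $\operatorname{Sym}^aE\otimes N^*$ [Schreyer 1986, Casnati–Ekedahl 1996]. For any bundle $M$ we abbreviate
$$M[j]=\operatorname{Sym}^jM\otimes N^*,$$
and we put $W=H^0(E[a])$. We use coordinates $(s:t)$ and $\tau=t/s$ on $\mathbb P^1$.

A class $\xi\in H^1(E^*)$ defines an extension $0\to\mathcal Ou\to F_\xi\to E\to0$. The sequence
$$0\to F_\xi[a-1]\xrightarrow{\ u\ }F_\xi[a]\to E[a]\to0$$
has a connecting homomorphism $\delta_\xi\colon W\to H^1(F_\xi[a-1])$. A *lift* of $f$ is a pair $(\xi,G)$ with $G\in H^0(F_\xi[a])$ mapping to $f$. We identify lifts which differ by rescaling $u$. The base equations are
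$$\delta_\xi(f)=0 .$$
For $a=2$ they combine the lifting conditions and the quadratic equations of [Stevens 2001]. For $a=3$ the first order conditions are in [Drewes–Stevens 1996].

**Proposition 3.1.** *Let $E$ be ample. The $K3$ extensions of $C$, together with an elliptic fibration extending $\pi$, correspond to the lifts whose zero scheme in $\mathbb P(F_\xi)$ is a surface with at most rational double points.*

*Proof.* Let $u$ be the equation of $C$ on $S$. One has $R^1\pi_*\mathcal O(nH)=0$ for $n\ge1$, and $R^1\pi_*\mathcal O_S=\omega_{\mathbb P^1}$. So the quotient of the algebra $\bigoplus\pi_*\mathcal O(nH)$ by $u$ is
$$\mathcal O\oplus E\oplus\bigoplus_{n\ge2}\pi_*\omega_C^n,$$
the homogeneous coordinate algebra of $C\subset\mathbb P(E)$. As $u$ is not a zero divisor, generators and relations lift. This gives $(\xi,G)$, with $F_\xi=\pi_*\mathcal O(H)$. There is no further ambiguity, since $\operatorname{Hom}(E,\mathcal O)=0$. The zero scheme of $G$ is obtained from $S$ by contracting the fibre components disjoint from $C$.

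Conversely, the Koszul complex shows that such a zero scheme has trivial canonical bundle and $H^1(\mathcal O)=0$. Its minimal resolution is a $K3$ extension. $\square$

**Lemma 3.2.** *For a general member of $\mathcal P_{g,k}$ the bundles $F=\pi_*\mathcal O(H)$, $E$ and $N$ are balanced.*

*Proof.* For $F$ this is Lemma 1.2. Let $e_1\ge\dots\ge e_k$ be its degrees, and $d_1\ge\dots\ge d_{k-1}$ those of the balanced bundle of rank $k-1$ with the same degree. Then $d_i\ge e_i$. The bidiagonal matrix with entries $s^{d_i-e_i}$ and $t^{d_i-e_{i+1}}$ is a surjection with kernel $\mathcal O$. So $F/u$ is balanced for general $u$.

For $k=4$ let $N=\mathcal O(b_1)\oplus\mathcal O(b_2)$ with $b_1\ge b_2$. The discriminant of the first quadric has degree $4-2(b_1-b_2)$. If $b_1-b_2\ge2$ it is constant, so the rulings of this quadric are Galois invariant over $\mathbb C(\tau)$. By Tsen's theorem a ruling gives a divisor of degree 2 on the generic fibre, contrary to Lemma 1.2. $\square$

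We now fix balanced $E$, $N$ and $F$. Both $E$ and $F$ are ample, and $H^1(F[a])=0$. The smooth curves in $W$ dominate $\mathcal M^1_{g,k}$. Two of them give isomorphic covers exactly when they are in the same orbit of the automorphism group of $(\mathbb P^1,E,N)$.

The pairs $(\xi,G)$ with $F_\xi\cong F$ form a vector bundle $I$ over an open subset of $H^1(E^*)$. Let $p\colon I\to W$ be the restriction map and $X$ the closure of its image. The general point of $I$ gives a general member of $\mathcal P_{g,k}$, so $X$ corresponds to the image of $\varphi$.

**(3.3)** *Comparing two extensions.* Differentiating $G$ defines the lifting matrix of the surface,
$$L_G\colon H^1(F^*)\to H^1(F[a-1]),\qquad\xi'\mapsto\partial_{\xi'}G .$$
Let $(\xi,G)\in I$ lift $f$. Take a second class $\xi_2\in H^1(E^*)$ and let $\xi'$ be its image under $H^1(E^*)\to H^1(F^*)$. This map is surjective, with kernel $\mathbb C\xi$. Put $F_2=F_{\xi_2}$ and $\widetilde F=F\times_EF_2$. This bundle has sections $u$ and $v$, with $F=\widetilde F/v$ and $F_2=\widetilde F/u$. In the formulas below we suppress signs and nonzero numerical factors.

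**Lemma 3.4.**

1) *The obstruction to extending $G$ to a first order lift of $f+\varepsilon f'$ over $\xi+\varepsilon\xi_2$ is $\delta_\xi(f')-L_G(\xi')$.*

2) *If $L_G(\xi')=0$, then $G$ extends to $\widetilde F$ modulo $v^2$. Let $o\in H^1(F[a-2])$ be the obstruction to extending it further, modulo $v^3$. Then the second order obstruction to lifting $f$ over $\xi+\varepsilon\xi_2$ is $uo$.*

3) *Suppose that $f$ also has a lift $(\xi_2,G_2)$. Then there is a class $\mu\in H^1(F[a-2])$ with the following properties.*

- *One has $L_G(\xi')=u\mu$.*
- *For each $\eta\in H^0(F)$ there is a first order deformation $f'$ of $f$, obtained by moving the hyperplane section of $\{G_2=0\}$, with $\delta_\xi(f')\equiv\eta\mu$ modulo $\operatorname{Im}L_G$.*
- *If $a=2$ and $\mu=0$, then $G$ extends to $\widetilde F$.*

*Proof.* On the two standard charts of $\mathbb P^1$ choose sections of $\widetilde F[a]$ which reduce to $G$, and let $\Delta$ be their difference. The transition function of $\widetilde F$ is $x\mapsto x+\xi'(x)v$, so $\Delta/v$ represents $L_G(\xi')$ modulo $v$. Furthermore $F_{\xi+\varepsilon\xi_2}=\widetilde F/(v-\varepsilon u)$. Substituting $v=\varepsilon u$ gives 1). In 2) we can arrange that $\Delta\equiv v^2o$ modulo $v^3$, and make the same substitution.

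In 3) the sections $G$ and $G_2$ glue to a section of $\widetilde F[a]/uv\widetilde F[a-2]$. So we can arrange that $\Delta=uv\tilde\mu$. Let $\mu$ be the class of $\tilde\mu$ modulo $v$. The first and last properties are immediate.

For the second, lift $\eta$ to $H^0(\widetilde F)$ and substitute $v=\varepsilon\eta$, with $\varepsilon^2=0$. The bundle $\widetilde F/(v-\varepsilon\eta)$ is an extension of $F_2/(v-\varepsilon\eta)$ by $\mathcal Ou$. As $E$ is rigid, we may identify this quotient with the trivial deformation of $E$. Then $G_2$ restricts to some $f+\varepsilon f'$. Our local sections lift it, and their difference is $\varepsilon u\eta\mu$. Comparison with 1) gives the congruence. $\square$

By Serre duality the cokernel of $L_G$ is dual to
$$\Lambda_G=\{\lambda\in H^0(\operatorname{Sym}^{a-1}F^*\otimes N(-2))\mid\lambda\lrcorner\, G=0\text{ in }H^0(F(-2))\},$$
where $\lambda$ acts as a differential operator in the fibre variables. As $\delta_\xi$ is surjective, part 1) shows that the image of $dp$ has annihilator $\delta_\xi^*\Lambda_G\cong\Lambda_G$.

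**Proposition 3.5.** *For general $G$ one has $\dim\Lambda_G=\max(0,c)$. If $c\ge0$, then $L_G$ is injective and $H^0(F[a-1])=0$. If $1\le c\le k$, then the pairs $(G,\lambda)$ with $G$ general and $\lambda\in\Lambda_G$ dominate the space of all $\lambda$, and for general $\lambda$ the map $G\mapsto\lambda\lrcorner\, G$ is surjective.*

*Proof.* We consider the map of bundles $\operatorname{Sym}^{a-1}F^*\otimes N(-2)\to F(-2)$ for a special $G_0$, with pairwise coprime coefficients $c_i(s,t)$.

For $k=3$ let the variables $x,y,z$ have degrees $e_x,e_y,e_z$, and take
$$G_0=c_1x^2y+c_2y^2z+c_3z^2x .$$
The map is a direct sum of three surjections of rank two bundles onto line bundles. The one with target $y$ has kernel generated by
$$\lambda_0=c_2\partial_x^2-c_1\partial_y\partial_z,$$
of degree $e_y-2-\deg c_1-\deg c_2=e_z-6$. By cyclic symmetry the whole kernel is isomorphic to $F(-6)$.

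For $k=4$ number the variables so that $e_2\ge e_0\ge e_1\ge e_3$, and take
$$G_0=(P,Q)=(c_1x_0x_1+c_2x_2x_3,\ c_3x_0x_3+c_4x_1x_2).$$
All $c_i$ have nonnegative degree. Now there are four such blocks. The one with target $x_0$ has kernel generated by the operator
$$\lambda_0\colon(P,Q)\mapsto c_3\partial_1P-c_1\partial_3Q,$$
of degree $e_2-4$. The whole kernel is isomorphic to $F(-4)$.

In both cases the kernel is balanced with Euler characteristic $c$. This persists for general $G$. The first two assertions follow from the cohomology sequence and duality.

If $1\le c\le k$, the largest degree in the kernel is 0, and we may assume that $\lambda_0$ generates a summand of this degree. For variable $G$, each component of $\lambda_0\lrcorner\, G$ is a combination of two coefficients of $G$ with coprime multipliers. No coefficient of $G$ is used twice. The kernels of these maps have degrees $e_i-e_y$, respectively $e_i-e_0$, which are at least $-1$. So $G\mapsto\lambda_0\lrcorner\, G$ is surjective on global sections. Near $(G_0,\lambda_0)$ the variety $\{\lambda\lrcorner\, G=0\}$ is therefore a vector bundle both over the space of $G$ and over the space of $\lambda$. $\square$

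So $X=W$ for $c\le0$, which completes the proof of the first part of Theorem A. For $c>0$ the variety $X$ has codimension $c$, and its conormal space at a general point is $\delta_\xi^*\Lambda_G$.

## 4. Uniqueness of the extension.

Let $c>0$. We show that the tangent space to $X$ at a general point determines the surface. The idea is borrowed from the theory of secant varieties, cf. [Chiantini–Ciliberto 2002]. We write $\lambda(\eta)$ for the contraction of $\lambda$ with $\eta\in H^0(F)$.

**Lemma 4.1.** *Let $c>0$ and $(g,k)\ne(18,3)$. For general $G$ the sections $\lambda(\eta)$, with $\lambda\in\Lambda_G$ and $\eta\in H^0(F)$, span $H^0(\operatorname{Sym}^{a-2}F^*\otimes N(-2))=H^1(F[a-2])^*$.*

*Proof.* Replacing $(F,N)$ by $(F(1),N(a))$ raises $g$ by $k$ and does not change the space of $G$. It allows us to multiply both $\lambda$ and $\eta$ by linear forms. The target bundle is globally generated and gets twisted by $\mathcal O(2)$. So the statement for $g$ implies that for $g+k$.

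Let $k=4$ and $16\le g\le19$. By Proposition 3.5 the space $\Lambda_G$ contains a general map $\lambda\colon F\to N(-2)$. The degrees are
$$(4,3,3,3)\to(4,3),\quad(4,4,3,3)\to(4,4),\quad(4,4,4,3)\to(5,4),\quad(4,4,4,4)\to(5,5).$$
In each case a map which is surjective on sections can be assembled from the identity of $\mathcal O(m)$ and from $(s,t)\colon\mathcal O(m-1)^2\to\mathcal O(m)$.

Let $k=3$ and $19\le g\le21$. The kernel bundle $F(-6)$ has at least two nonnegative summands, so $\Lambda_G$ contains two conics which are independent at every point of $\mathbb P^1$. We claim that $\Lambda_G\otimes F\to F^*\otimes N(-2)$ is surjective as a map of sheaves.

Otherwise, in some fibre and in suitable coordinates, both conics involve only $\partial_x$ and $\partial_y$. If they are coprime, they generate all cubic operators in $\partial_x,\partial_y$, and $G$ is divisible by $z$ in this fibre. If they are not, we may take them to be $\partial_x^2$ and $\partial_x\partial_y$. Then $G$ is a combination of $xz^2$ and a cubic in $y,z$. But $F[3]$ is globally generated, so all fibres of a general $G$ are irreducible and at most nodal. This proves the claim.

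As for $G_0$, some $\lambda_1\in\Lambda_G$ has nonzero determinant. This determinant has degree $g-14$ and kills the cokernel $\mathcal T$ of $\lambda_1$. The kernel of the surjection $\Lambda_G\otimes F\to\mathcal T$ contains $\Lambda_G\otimes F(14-g)$ with finite colength, and $H^1(F(14-g))=0$. So $\Lambda_G\otimes H^0(F)$ maps onto
$$H^0(\mathcal T)=H^0(F^*\otimes N(-2))/\lambda_1H^0(F).\qquad\square$$

For a bundle $F_2$ of rank $k$ with $\deg F_2=\deg E$, let $X(F_2)\subset W$ be the closure of the union of the images of $H^0(F_2[a])$ under all surjections $F_2\to E$. It is irreducible, and only finitely many $F_2$ occur. One has $X(F)=X$.

**Theorem 4.2.** *For $c>0$ the curve given by a general $f\in X$ has only one $K3$ extension.*

*Proof.* Let $f=p(\xi,G)$ with $(\xi,G)$ general. By Theorem 1.1 and Proposition 3.1 any $K3$ extension gives a lift $(\xi_2,G_2)$.

First we note that $\xi_2\neq0$. Suppose that $F_2=E\oplus\mathcal Ou$. For degree reasons $G_2$ is then at most linear in $u$, and for $k=4$ its first equation does not contain $u$. So the surface is singular along the section on which $E$ vanishes, which is impossible.

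The general curve of $X(F_2)$ lies on an elliptic $K3$ surface. Such curves have at most $g+18$ moduli, so $X(F_2)$ has codimension at least $c$. As it contains the general point $f$ of $X$, we have $X(F_2)=X$. The deformations $f'$ in Lemma 3.4, 3) are therefore tangent to $X$. This means that
$$\langle\mu,\lambda(\eta)\rangle=0\qquad\text{for all }\lambda\in\Lambda_G,\ \eta\in H^0(F).\tag{2}$$

It suffices to show that $\xi'=0$. Indeed, after rescaling we then have $\xi_2=\xi$, and $G_2=G$ because $H^0(F[a-1])=0$. If $(g,k)\ne(18,3)$, Lemma 4.1 gives $\mu=0$. Hence $L_G(\xi')=0$, and $\xi'=0$ by Proposition 3.5.

*The case $(18,3)$.* Here $F$ has type $(6,5,5)$. If $F_2$ were not balanced, it would have a summand of degree at most 4, whose cube cannot occur in $G_2$. The surfaces giving $X(F_2)$ would then have a section $\sigma$. As $X(F_2)=X$, they have 18 moduli, so in general their Picard group is $\mathbb Z\sigma\oplus\mathbb ZR$. This is impossible, since $(3\sigma+nR)^2=6n-18\ne34$. So $(\xi_2,G_2)$ lies in $I$, and it is a general point of $I$ because $f$ is general in $X$.

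Now $X$ is a hypersurface in the 44-dimensional space $W$. Its dual cone is parametrised by $(\xi,\lambda)\mapsto w=\delta_\xi^*\lambda$, where $\xi$ and $\lambda$ are general in spaces of dimension 14. Suppose a tangent vector to the space of $(\xi,\lambda)$ leaves $w$ unchanged, and let $\zeta\in H^1(F^*)$ be the image of its first component. Pair $w$ with the restriction of any $G'\in H^0(F[3])$. Lemma 3.4, 1) gives $\langle\zeta,\lambda\lrcorner\, G'\rangle=0$, so $\zeta=0$ by Proposition 3.5. Thus the kernel of the differential consists only of rescalings, and the dual cone has dimension 27.

By biduality a general $w$ is tangent to $X$ along a linear space of dimension 17. This space contains the image of $V_\lambda=\{G'\mid\lambda\lrcorner\, G'=0\}$, which has dimension $30-13=17$. So the two are equal. The same holds for $(\xi_2,G_2)$. Hence the restriction of every $G'\in V_\lambda$ lifts over the *same* class $\xi_2$, and (2) holds for general $G'\in V_\lambda$ with its class $\mu$.

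Let $x$ be the variable of degree 6. Completing the square, we may assume that $\lambda=\partial_x^2+q(\partial_y,\partial_z)$, where $q$ has general quadratic coefficients. Take for $\eta$ the $x$-component of $u$. Then $\lambda(\eta)$ is the contraction of $\partial_x^2$ with $u$, and
$$\langle\xi',\partial_x^2G'\rangle=\langle L_{G'}(\xi'),\partial_x^2\rangle=\langle u\mu,\partial_x^2\rangle=\langle\mu,\lambda(\eta)\rangle=0 .$$
It remains to see that $\partial_x^2\colon V_\lambda\to H^0(F(-2))$ is surjective. The operator $\partial_x^2$ is surjective on $H^0(F[3])$. So it suffices that $q$ maps the forms which are at most linear in $x$ onto $H^0(F(-2))$. This is an open condition. It holds for $q=s^2\partial_y^2+t^2\partial_z^2$, because the ideal $(s^2,t^2)$ contains all forms of degree 3 and 4. Therefore $\xi'=0$. $\square$

## 5. Curves of genus 15 and 17.

Now $c=0$ and $L_G$ is a square matrix. The tangent space at $(\xi,G)$ to the scheme of lifts of $f$ is $\operatorname{Ker}L_G$. Suppose that $L_G$ has corank one, and let $\lambda$ span $\Lambda_G$. By Lemma 3.4, 2) the lift is an isolated point of multiplicity two if
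$$\langle o,\lambda(u)\rangle\ne0 .\tag{3}$$

**Proposition 5.1.** *The general trigonal curve of genus $17$ has finitely many $K3$ extensions, and at least two.*

*Proof.* By Theorem 1.1 every extension is elliptic. The pairs $(S,C)$ therefore form finitely many families of dimension at most $35=\dim\mathcal M^1_{17,3}$, which gives finiteness.

In $G_0$ let $c_1=\tau c_1'$ and $c_2=\tau c_2'$ have one common root, the $c_i$ being otherwise general. Then $\Lambda_{G_0}$ is spanned by $\lambda=c_2'\partial_x^2-c_1'\partial_y\partial_z$. From
$$G_0(x,y+v/\tau,z)=G_0+v(c_1'x^2+2c_2'yz)+v^2c_2'z/\tau$$
we see that $\xi'=\tau^{-1}\partial_y$ spans the kernel of $L_{G_0}$, and that $o=c_2'z/\tau$. So (3) holds if the $y$-component of $u$ does not vanish at $\tau=0$. At such a point the map $I/\mathbb C^*\to W$ has local degree two. A general nearby $f$ has two different lifts, both general in $I$. They give different $K3$ extensions, as the pencil is unique by Lemma 1.2. $\square$

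**(5.2)** *Tetragonal curves of genus 15.* We have $E=\mathcal O(4)^3$, $N=\mathcal O(5)^2$, $F=\mathcal O(3)^4$ and $\dim W=48$. The bundle $E[1]$ has no cohomology. So for every $\xi$ one has $H^0(F_\xi[1])=0$ and $H^1(F_\xi[1])=H^1(N^*)=\mathbb C^8$. The components of $\delta_\xi(f)$ are Stevens' eight quadrics on $\mathbb P^8=\mathbb PH^1(E^*)$.

All summands of $F_\xi$ have degree at most 4, so $H^1(F_\xi^*\otimes E)=0$. The family of the $F_\xi$ is therefore versal. The solutions $([\xi],f)$ with a given splitting type form a variety of dimension
$$48-h^1(\operatorname{End}F_\xi)+h^1(F_\xi[2]).$$
The possible types are $(3,3,3,3)$, $(4,3,3,2)$, $(4,4,3,1)$ and $(4,4,2,2)$, with dimensions 48, 47, 47 and 44. For general $f$ all solutions are thus general points of $I$. They are isolated and simple, and give smooth $K3$ surfaces. By Bézout's theorem their number is 256, and by Theorem 1.1 there are no other $K3$ extensions. This completes the proof of Theorem A.

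For Theorem B we follow the method of [Harris 1979].

**Lemma 5.3.** *The monodromy group is doubly transitive.*

*Proof.* Take $[\xi]\ne[\xi_2]$, both of balanced type. The $f$ which lift over both form the space $H^0(\mathcal Q)$, where $\mathcal Q=\widetilde F[2]/uvN^*$ has Euler characteristic 32.

The class $\xi'\in H^1(F^*)=\mathbb C^4\otimes\mathbb C^2$ is nonzero. If it has rank two, then $\widetilde F$ has type $(3,3,2,2,2)$ and $H^1(\mathcal Q)=0$. These pairs give an irreducible variety of triples $([\xi],[\xi_2],f)$, of dimension 48.

Rank one occurs in codimension 3, and then $\widetilde F$ has type $(3,3,3,2,1)$. The dual of $H^1(\mathcal Q)$ consists of two copies of
$$\{B\in H^0(\operatorname{Sym}^2\widetilde F^*(3))\mid B(u,v)=0\}.$$
Let $y\colon\widetilde F\to\mathcal O(1)$ and $z\colon\widetilde F\to\mathcal O(2)$ be the projections. Then $B=ly^2+\kappa yz$, with $l$ linear and $\kappa$ constant. Neither $y(u)$ nor $y(v)$ is zero, since $F_2$ and $F$ are balanced. So a solution with $\kappa=0$ vanishes, and $h^1(\mathcal Q)\le2$. These triples have dimension at most $13+34=47$.

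Hence only one component of the variety of triples dominates $W$. $\square$

**Lemma 5.4.** *There is an $f$ with one double and $254$ simple solutions, all of balanced type.*

*Proof.* Let $\mathcal R$ be the hypersurface $\det L_G=0$ in the 40-dimensional space $H^0(F[2])$. Write $G=(sP_0+tP_1,\,sQ_0+tQ_1)$, and view $\xi'$ as a pair $(D_0,D_1)$ of constant vector fields. Then
$$L_G(\xi')=(D_0P_0+D_1P_1,\ D_0Q_0+D_1Q_1),$$
which is surjective as a function of $G$ whenever $\xi'\ne0$. So the pairs $([\xi'],G)$ with $L_G(\xi')=0$ form a vector bundle of rank 32 over $\mathbb P^7$, and $\mathcal R$ is irreducible. In the same way the pairs $([\lambda],G)$ with $\lambda\in\Lambda_G$ form such a bundle; here $\lambda$ is a constant $2\times4$ matrix.

A general $G\in\mathcal R$ therefore has the following three properties.

- The matrix $L_G$ has corank one. This holds for $G_0$ with $c_1=c_3$ and general $c_2,c_4$.
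- The obstruction $o$ is nonzero. This holds for $G=(\tau x_0^2,0)$ and $\xi'=\tau^{-1}\partial_0$, where $o=(\tau^{-1},0)$.
- The generator $\lambda$ of $\Lambda_G$ has rank two, so $\lambda\colon H^0(F)\to H^0(N(-2))$ is surjective.

For general $u$ condition (3) holds, and $(\xi,G)$ is an isolated double solution. The closure $\mathcal B$ of the image of $\{(\xi,G)\mid G\in\mathcal R\}$ is thus an irreducible hypersurface in $W$. Its tangent space at the general point $f=p(\xi,G)$ is the image of $dp$.

Let $(\xi_2,G_2)$ be another solution for this $f$. Suppose that $F_2$ is not balanced, or that it is balanced and $G_2\in\mathcal R$. In the first case $X(F_2)$ has dimension at most 47, so it equals $\mathcal B$. In both cases the nearby hyperplane sections of $\{G_2=0\}$ lie in $\mathcal B$, and (2) holds. As $\lambda$ is surjective, $\mu=0$. By Lemma 3.4, 3) the section $G$ extends to $\widetilde F$. Then $\xi'\ne0$ spans $\operatorname{Ker}L_G$ and $o=0$, a contradiction.

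So all other solutions are balanced and simple, and Bézout's theorem gives their number. $\square$

*Proof of Theorem B.* As $I$ is smooth, the local monodromy at the point of Lemma 5.4 is a transposition. A doubly transitive group containing a transposition is the full symmetric group.

Suppose that for very general $f$ two of the surfaces are isomorphic. By double transitivity they all are. They have Picard number two, so each has at most two elliptic pencils, and the pencil determines $H$ through its intersection numbers. Hence two of the triples $(S,H,R)$ are isomorphic, and then all of them are. The 256 equations $G$ thus lie in one orbit of $GL_2\times GL_4\times GL_2$.

The polynomial $\det L_G$ is invariant under $SL_2\times SL_4\times SL_2$. The ring of invariants has dimension at least $40-21$, so it is not generated by the reduced equation of $\mathcal R$. As $\mathcal R$ is irreducible, some homogeneous invariant $\Theta$ of positive degree does not vanish on it. Choose $m,n>0$ such that $(\det L_G)^m$ and $\Theta^n$ have the same degree. Then
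$$(\det L_G)^m\,\Theta(G_2)^n=(\det L_{G_2})^m\,\Theta(G)^n$$
for any two solutions over a general $f$. By continuity this also holds for the double solution $G$ and a simple solution $G_2$ over a general point of $\mathcal B$. There the left side vanishes and the right side does not, a contradiction. $\square$
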